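\documentclass[a4paper,12pt]{amsart}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\mf}{mf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\QH}{QH}

\title{On a vanishing cycle in projective hypersurfaces of general type}
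\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Fukaya category of a smooth hypersurface of degree $a>2n+1$
in $\bC P^{n+1}$ is computed from the orbit of one explicit vanishing cycle.
This gives a proof of Ueda's mirror theorem
which counts no holomorphic disks
and takes no other mirror equivalence as input.
\end{abstract}

\maketitle

\section{Mirror symmetry from one vanishing cycle}

Throughout, $\bfk$ is an algebraically closed field of characteristic zero,
and $X\subset\bC P^{n+1}$ is a smooth hypersurface of degree
\begin{align}\label{eq:degree}
a>2n+1
\end{align}
with the Fubini--Study form.
We write $\cF(X)$ for the split-closed pretriangulated envelope
of the $\bZ/2\bZ$-graded Fukaya category over $\bfk$
of oriented spin Lagrangians
that are balanced in the sense of \cite[Section 6]{Se11}.
Put $N=n+2$ and $d=a-N$, so that \eqref{eq:degree} reads $d\ge n$.
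The polynomials
\[
w=x_1^a+\cdots+x_N^a,\qquad t=x_1\cdots x_N
\]
are invariant under the group $G$
of diagonal matrices of determinant one whose $a$-th power is the identity.
The symbol $\mf_G$ stands for the idempotent-complete dg category
of $G$-equivariant matrix factorizations.

\begin{theorem}[Ueda \cite{Ue}]\label{th:main}
If \eqref{eq:degree} holds, then
$\cF(X)\simeq\mf_G(\bA^N,w-t)$.
\end{theorem}

As in \cite{Ue}, we take $n\ge2$;
for curves, that paper refers to \cite{Se11,Ef}.
The equivalence is $\bfk$-linear and respects the $2$-periodicity up to a scalar.
More precisely, we construct a $\bZ/2\bZ$-graded equivalence
with $\mf_G(\bA^N,\lambda(w-t))$ for some $\lambda\in\bfk^\times$,
which we do not compute.
Multiplying differentials by $\lambda^{1/2}$
and morphisms of degree $r$ by $\lambda^{r/2}$
identifies the $2$-periodic dg categories for $w-t$ and $\lambda(w-t)$.
The proof in \cite{Ue} removes an undetermined non-zero scalar in the same way.

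That proof starts from homological mirror symmetry
for the wrapped Fukaya category of a Milnor fiber \cite{LU24},
and reaches $X$ through a Lagrangian correspondence
and the Abouzaid--Ganatra triangle.
The theorem of \cite{LU24} rests in turn on the method
of Seidel, Efimov and Sheridan \cite{Se11,Ef,Sh11,Sh15,Sh16},
in which one counts disks on an orbit of Lagrangian spheres
and then classifies $A_\infty$-structures on an exterior algebra.
We keep the orbit of spheres, but need neither the counts nor the classification.
A Dehn twist relation in the $A_{a-1}$ Milnor fiber
shows that each $x_i^a$ occurs in the disk potential,
and this alone forces the Floer cohomology to be an exterior algebra.
The nilpotence of quantum cohomology then shows that $t$ occurs as well.

Besides classical Picard--Lefschetz theory,
the results we quote are
Seidel's exact triangle,
the localized mirror functor,
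basic facts on matrix factorizations of isolated singularities,
and automatic generation.
Each is stated where it is used.
The foundations are those used in \cite{Ue}:
the Fukaya category and its open-closed maps,
axiomatized in \cite{Ga,Sa}
and constructed over the Novikov field in \cite{AFOOO},
are taken over $\bfk$ for balanced Lagrangians.

\section{Spheres from Hankel contours}

By Moser's argument we may take $X=\{w(z)=0\}$,
and use any K\"ahler form in the class of the Fubini--Study form.
Let $\eps_1,\dots,\eps_N$ be the standard basis of $\bZ^N$,
and put $\eps_I=\sum_{j\in I}\eps_j$ for $I\subset[N]=\{1,\dots,N\}$.
The character group
\[
\Gamma=\bZ^N/(a\bZ^N+\bZ\eps_{[N]})
\]
of $G$ acts on $X$,
with $\eps_j$ multiplying $z_j$ by $\zeta=\exp(\pm2\pi\sqrt{-1}/a)$.
The sign will be fixed in the proof of Lemma~\ref{lm:chain}.

Define positive weights $m_j$ with sum one by
$g_0=z_1\cdots z_{N-1}z_N^{d+1}=\prod_jz_j^{am_j}$.
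The functions $h(\phi)=\log(\phi/\sin\phi)$ and $-\phi\cot\phi$ on $(-\pi,\pi)$
are even, have positive second derivative,
and tend to $+\infty$ at both ends.
Hence
\[
B=\Bigl\{\phi\in(-\pi,\pi)^N\Bigm|
\sum_jm_j\phi_j=0,\ \sum_jm_j\phi_j\cot\phi_j\ge0\Bigr\}
\]
is a smooth convex $(n+1)$-ball with the origin in its interior.
We immerse it in $\bC P^{n+1}$ by
\begin{align}\label{eq:ball}
z_j=m_j^{1/a}\exp\frac{h(\phi_j)+\sqrt{-1}\,\phi_j}{a},
\qquad\text{so that}\qquad
z_j^a=m_j(\phi_j\cot\phi_j+\sqrt{-1}\,\phi_j).
\end{align}
Thus $z_j^a$ runs along the classical steepest descent contour
for Hankel's integral.
On $B$ one has $w=\sum_jm_j\phi_j\cot\phi_j$ and $g_0>0$.
In particular, the image $V$ of $\partial B$ lies in $X$.
Its translates meet in the same pattern
as the lifts of Sheridan's immersed sphere \cite{Sh11},
which were related to vanishing cycles in \cite{NU,LU24}.

\begin{lemma}\label{lm:points}
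The map \eqref{eq:ball} is an embedding.
For $\gamma\ne0$, the spheres $V$ and $\gamma V$ are disjoint
unless $\gamma=\eps_I$ with $\emptyset\ne I\subsetneq[N]$,
in which case they meet transversely at one point.
\end{lemma}

\begin{proof}
Since $-\eps_I=\eps_{[N]\setminus I}$ in $\Gamma$,
we may take the plus sign in $\zeta$.
Suppose $z(\phi')=\gamma z(\phi)$ in $\bC P^{n+1}$.
Then $h(\phi'_j)-h(\phi_j)$ is independent of $j$,
and $\phi'_j-\phi_j=\alpha+2\pi\gamma_j$
for some $\alpha\in\bR$ and some lift of $\gamma$ to $\bZ^N$.
As $|\phi'_j-\phi_j|<2\pi$, the lift can be taken to be some $\eps_I$.
Then $\alpha=-2\pi m_I$, where $m_I=\sum_{j\in I}m_j$.
If $\gamma=0$, this gives $\phi'=\phi$.

Let $\gamma\ne0$ and $\phi,\phi'\in\partial B$.
The function $h(\cdot+s)-h(\cdot)$ is strictly monotone for $s\ne0$,
so $\phi_j$ takes one value $\phi_+$ on $I$ and one value $\phi_-$ off $I$.
The equation $\sum_jz_j^a=0$ forces $\phi_--\phi_+=\pm\pi$.
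The same holds for $\phi'$, where this difference is smaller by $2\pi$.
Hence
\[
\phi_+=-\pi(1-m_I),\qquad\phi_-=\pi m_I,\qquad\phi'=-\phi,
\]
and this is indeed a solution.

For a common tangent vector,
$\dot\phi'_j-\dot\phi_j$ is independent of $j$, hence zero,
and $(h'(\phi'_j)-h'(\phi_j))\dot\phi_j$ is independent of $j$.
So $\dot\phi$ is constant on $I$ and off $I$,
which makes it a multiple of $\phi$.
Since the radial direction is transverse to $\partial B$, we get $\dot\phi=0$.
\end{proof}

Write $a\log z_j=\xi_j+\sqrt{-1}\,\phi_j$ and
$\Var_m(\xi)=\sum_jm_j\xi_j^2-(\sum_jm_j\xi_j)^2$.
On the open torus, the Fubini--Study form has the potential
$\log\sum_j|z_j|^2-\sum_jm_j\log|z_j|^2$,
a proper strictly convex function of $\xi\in\bR^N/\bR\eps_{[N]}$.
On a large ball, replace it by its regularized maximum
with $A+\varepsilon\Var_m(\xi)$, for $A$ large and $\varepsilon$ small.
We use the resulting torus-invariant K\"ahler form.
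Near the image of $B$ it is a multiple of
\[
\sum_jm_j\,d\xi_j\wedge d\phi_j
-\Bigl(\sum_jm_j\,d\xi_j\Bigr)\wedge\Bigl(\sum_jm_j\,d\phi_j\Bigr),
\]
so $B$ is Lagrangian.
The function $w/g_0$ is real on $B$,
has a non-degenerate maximum at $\phi=0$,
and decreases along rays to the value zero on $\partial B$.
Hence $B$ is a Lefschetz thimble of the pencil $\{w=sg_0\}$,
and $V$ is its vanishing cycle.

The next lemma lets us change the pencil.
Fix an index $l$ and put $M_l=X\setminus\{z_l=0\}$.
Let $\cP$ be the cone of forms of degree $a$
which have non-negative coefficients and are divisible by $z_l$.
For $g\in\cP$, put $X_g=\{w=g\}$,
and let $\rho(g)$ be the maximum of
$\bar g(y)=g(y_1^{1/a},\dots,y_N^{1/a})$
on the simplex $\{y_j\ge0,\ \sum_jy_j=1\}$.
At a singular point of $X_g$ one has $az_j^a=z_j\partial_jg$ for all $j$,
so the triangle inequality gives
$\sum_j|z_j|^a\le g(|z_1|,\dots,|z_N|)$.
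Thus $X_g$ is smooth over the convex set $\{\rho<1\}$.
Symplectic parallel transport in this family
fixes the base locus $X\cap\{z_l=0\}$ pointwise.

\begin{lemma}\label{lm:convex}
If $g\in\cP$ involves every variable and $\rho(g)=1$,
then $X_g$ has a node with positive coordinates.
Its vanishing cycle along any path from $0$ through $\{\rho<1\}$
is Lagrangian isotopic to $V$ in $M_l$.
\end{lemma}

\begin{proof}
At a maximum of $\bar g$ one has $y_l>0$.
If some $y_j$ were zero there,
then on moving a distance $\varepsilon$ towards the barycenter,
a monomial containing $y_j$ would grow like $\varepsilon^p$ with $p<1$,
while the others would lose at most $O(\varepsilon)$.
So every maximum is interior.
A monomial $y^p$ with $\sum_jp_j=1$ has Hessian $-y^p\Var_p(\dot y/y)$.
Hence the Hessian of $\bar g$ is negative
unless $\dot y_j/y_j=\dot y_l/y_l$ for all $j$,
which on the simplex means $\dot y=0$.
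The maximum is therefore unique and non-degenerate,
and gives a node varying continuously with $g$.
The forms in $\cP$ involving every variable
make up a convex set containing $g_0$,
and $\{\rho<1\}$ is convex,
so all these vanishing cycles are isotopic to that of $g_0/\rho(g_0)$.
Other singular points of $X_g$ play no role,
since a vanishing cycle is created near its node
and then transported through smooth fibers.
\end{proof}

\section{Exterior algebras from Dehn twists}

As $n\ge2$, the spheres $\gamma V$ are balanced in $X$ and exact in $M_l$,
and their Lagrangian isotopies are Hamiltonian.
We transport the orientation and the spin structure from $V$ to $\gamma V$.
Seidel's exact triangle \cite[Corollary 17.17]{Se08} says that,
in the exact Fukaya category $\cF(M_l)$,
the Dehn twist $\tau_LL'$ along a sphere $L$
is the cone of the evaluation map $\HF^*(L,L')\otimes L\to L'$.

Fix $i$ and put $V_r=(r\eps_i)V$ for $r\in\bZ/a\bZ$.
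By Lemma~\ref{lm:points}, these spheres form a cycle
in which only neighbors meet.
If $\theta$ denotes the generator of each $\HF^*(V_r,V_{r+1})$,
we thus have a twisted complex
\[
C=\bigl(V_1\xrightarrow{\ \theta\ }V_2\xrightarrow{\ \theta\ }
\cdots\xrightarrow{\ \theta\ }V_{a-1}\bigr).
\]

\begin{lemma}\label{lm:chain}
For a suitable sign in $\zeta$, the following holds for all $i\ne l$.
The generator $\theta$ is odd,
and $V_0$ is isomorphic to a shift of $C$ in $\cF(M_l)$.
\end{lemma}

\begin{proof}
The argument is the same for all pairs, so let $i=1$ and $l=N$.
For $g=z_N^{a-1}(sz_1+s'z_2+\cdots+s'z_{N-1})$,
the affine part of $X_g$ is
\[
z_1^a-sz_1+f(z_2,\dots,z_{N-1})=0,
\qquad f=1+\sum_{j=2}^{N-1}(z_j^a-s'z_j).
\]
Keeping $s=0$, increase $s'$ from zero
until the minimum of $f$ on the positive orthant is a small $\delta>0$.
Parallel transport along this path commutes with $\eps_1$.
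Then increase $s$ until $z_1^a-sz_1+\delta$ has a positive double root.
Lemma~\ref{lm:convex} applies to the combined path.

In Morse coordinates for $f$ at its minimum, the second part of the path is
\[
z_1^a-sz_1+\delta+u_1^2+\cdots+u_n^2=0.
\]
These are Milnor fibers of the $A_{a-1}$-singularity.
After a local $\eps_1$-invariant deformation,
the K\"ahler form is standard in these coordinates.
Recall the Picard--Lefschetz theory of this model
(\cite[Section 6]{KS}, \cite[Section 16]{Se08}).
An arc joining two roots in the $z_1$-plane defines a Lagrangian sphere,
which is the vanishing cycle when the roots collide along that arc,
and the Dehn twist along it acts on arcs by the half twist.

For $s\ge0$ no root lies on the rays $\arg z_1=\pm2\pi/a$.
So the two roots between these rays are the ones that collide.
Therefore $V_0,\dots,V_{a-1}$ are isotopic to the spheres $L_0,\dots,L_{a-1}$
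over the consecutive sides of the regular polygon of roots of $z_1^a+\delta$.
Number the vertices so that $L_r$ joins $r$ and $r+1$.
For one of the two directions of numbering,
the half twist in the $r$-th side takes the chord from $r+1$ to $a$
to the chord from $r$ to $a$, for $1\le r\le a-2$.
Choose $\zeta$ accordingly. Then
\[
L_0\simeq\tau_{L_1}\tau_{L_2}\cdots\tau_{L_{a-2}}L_{a-1},
\]
and the exact triangle identifies the right-hand side with $C$ up to shift.

Finally, the middle homology of the Milnor fiber is,
equivariantly, the reduced $H_0$ of the set of roots,
and the class of a sphere is $\pm$ the difference of its endpoints.
So $[\tau_{L_1}L_2]=\pm([L_1]+[L_2])$.
The Picard--Lefschetz formula gives $[\tau_{L_1}L_2]=[L_2]-\chi\,[L_1]$,
where $\chi$ is the Euler characteristic of $\HF^*(L_1,L_2)$.
Hence $\chi=-1$, and $\theta$ is odd.
\end{proof}

Let $\cB\subset\cF(X)$ be the full subcategory on the spheres $\gamma V$.
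Since $\Gamma$ permutes them freely,
all auxiliary choices can be made equivariantly.
Then $\cB$ is described by the $\Gamma$-graded $A_\infty$-algebra
\[
E=\bigoplus_{\gamma\in\Gamma}\HF^*(V,\gamma V),
\]
with $\hom(\gamma V,\gamma'V)$ the part of $\Gamma$-degree $\gamma'-\gamma$.
By Lemma~\ref{lm:points}, $E$ has a basis $(e_I)_{I\subset[N]}$
with $e_I$ of $\Gamma$-degree $\eps_I$,
where $e_\emptyset=1$ and $e_{[N]}$ span $H^*(V)$.
We write $\theta_i=e_{\{i\}}$.

We also need a real grading, as in \cite{Sh11}.
The residue volume form on $M_l$ vanishes to order $d$ along $z_l=0$,
and $\Gamma$ multiplies it by constants.
Transporting a phase function from $V$ to $\gamma V$
gives each $e_I$ a real degree $|e_I|$,
with $|1|=0$ and $|e_{[N]}|=n$.
For almost complex structures making $z_l=0$ holomorphic,
sorting polygons by their intersection number $j$ with this divisor gives
\begin{align}\label{eq:mu}
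\mu^k=\sum_{j\ge0}\mu^k_j,\qquad\deg\mu^k_j=2-k+2dj,
\end{align}
where $\mu_0$ is the structure of $\cF(M_l)$.
Since $2d>n\ge2$, there is no curvature and no differential,
and we take a strictly unital model compatible with \eqref{eq:mu}.
Let $\tr\colon E\to\bfk$ be the coefficient of $e_{[N]}$.
By Poincar\'e duality, the pairing $\tr(ee')$ for the product $\mu^2_0$
is non-degenerate and supersymmetric.
Let $c_i$ be the coefficient of $1$ in $\mu^a(\theta_i,\dots,\theta_i)$.

\begin{proposition}\label{pr:exterior}
Take $l=N$. After rescaling the morphism spaces of $\cB$,
the products $\mu^2$ and $\mu^2_0$ agree,
and make $E$ the exterior algebra on the odd elements $\theta_1,\dots,\theta_N$.
All of $c_1,\dots,c_N$ are non-zero, and
\[
|\theta_i|=1-\frac2a\quad(i<N),\qquad|\theta_N|=1-\frac{2(d+1)}a.
\]
\end{proposition}

\begin{proof}
At first let $l$ be arbitrary.
Each of $\hom(V_0,C)$ and $\hom(C,V_0)$ is spanned by $\theta=\theta_i$
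and its Poincar\'e dual $\theta^\vee$.
A composition $V_0\to C\to V_0$ involving $\theta^\vee$
is zero or has degree at least $n$,
and the remaining one is $\mu^a(\theta,\dots,\theta)$.
So if $V_0$ is a summand of a shift of $C$,
then this element has a non-zero component along $1$.

For $i\ne l$, this applies to $\mu_0$ by Lemma~\ref{lm:chain},
and gives $c_i\ne0$ and $|\theta|=1-2/a$.
Then $\mu^a(\theta,\dots,\theta)=c_i\cdot1$ by \eqref{eq:mu}.
Also $\mu^k(\theta,\dots,\theta)=0$ for $k<a$.
For $k<a-1$ this follows from the $\Gamma$-grading,
and for $k=a-1$ from $|\theta^\vee|=n-1+2/a\notin2/a+2d\bZ$.
Thus $\theta$ defines closed morphisms
which exhibit $V_0$ as a summand of a shift of $C$ in $\cF(X)$.
This conclusion does not mention $l$, so it holds for every $i$.
From now on $l=N$, and the first paragraph gives $c_N\ne0$ as well.

Next we determine $\mu^2_0$. Fix $i<N$ and define
\[
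\partial e=\sum_{r,s\ge0}x^ry^s\,
\mu_0^{r+s+1}(\underbrace{\theta_i,\dots,\theta_i}_{r},e,
\underbrace{\theta_i,\dots,\theta_i}_{s})
\]
on $E[[x,y]]$.
The $A_\infty$-relations give
$\partial^2\equiv\pm c_i(x^a-y^a)$ modulo terms of order greater than $a$.
Let $I\ne\emptyset$ and $i\notin I$, with $J=I\cup\{i\}\ne[N]$.
By the $\Gamma$-grading,
$\partial e_I\equiv\ell\,e_J$ and $\partial e_J\equiv\ell'e_I$
modulo terms of order at least $a$,
where $\ell$ and $\ell'$ are forms of degrees $1$ and $a-1$.
Hence
\[
\ell\ell'=\pm c_i(x^a-y^a),\qquad
\ell\,e_J=x\,\mu_0^2(\theta_i,e_I)+y\,\mu_0^2(e_I,\theta_i).
\]
It follows that $\theta_ie_I\ne0$, and that
$\theta_i\theta_j=-q_{ij}\theta_j\theta_i$ with $q_{ij}^a=1$ for $j\ne i$.
For $J=[N]$, one has $\theta_ie_I\ne0$ by Poincar\'e duality.
So we may take $e_I$ to be the ordered product of the $\theta_j$ for $j\in I$,
and $|e_{[N]}|=n$ gives $|\theta_N|$.
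The $\Gamma$-grading gives $\theta_j^2=0$ for all $j$.
The terms $\mu^2_j$ with $j>0$ raise the degree,
so they change neither these relations nor the ordered products.
Hence $\mu^2=\mu^2_0$.

The group $\Gamma$ is free over $\bZ/a\bZ$ on $\eps_1,\dots,\eps_{N-1}$.
Define a bicharacter on this basis by
$\beta(\eps_i,\eps_j)=q_{ij}^{-1}$ for $i<j$ and $1$ otherwise.
Rescaling $\hom(\gamma V,(\gamma+\gamma')V)$ by $\beta(\gamma,\gamma')$
multiplies an operation with inputs of $\Gamma$-degrees $\gamma_1,\dots,\gamma_k$
by $\prod_{r<s}\beta(\gamma_r,\gamma_s)$.
This preserves all the properties obtained so far,
and makes $q_{ij}=1$ for $i,j<N$.
Moving $\theta_i$ through the product of all other generators,
the supersymmetry of $\tr$ gives $\prod_{j\ne i}q_{ij}=1$.
Hence $q_{iN}=1$ too.
\end{proof}

\section{Potentials from Koszul complexes}

Let $S=\bfk[[x_1,\dots,x_N]]$, with maximal ideal $\fm$.
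Give $x_i$ the $\Gamma$-degree $-\eps_i$
and the positive real degree $1-|\theta_i|$.
We call elements of $\Gamma$-degree zero invariant.
The maximal ideal $\fn$ of $S^G$ is generated by $x_1^a,\dots,x_N^a$ and $t$.
These have degree $2$, except that $x_N^a$ has degree $2+2d$.
Put $v=\sum_ix_i\theta_i$, which has degree one,
and $F(b)=\sum_k\mu^k(b,\dots,b)$ for odd $b\in\fm\otimes E$.

\begin{proposition}\label{pr:potential}
There is an odd invariant $b\in v+\fm^2\otimes E$ such that $F(b)=W\cdot1$,
where
\[
W\equiv c_1x_1^a+\cdots+c_Nx_N^a+c_0t\mod\fn^{d+1}
\]
for some $c_0\in\bfk$.
\end{proposition}

\begin{proof}
For an invariant monomial $x^pe_I$, write $p-\eps_I=a\nu+r\eps_{[N]}$,
where $r\ge-1$ is the smallest entry of $p-\eps_I$ and $\nu\in\bN^N$.
Its degree is
\[
|I|+2r+2\sum_j\nu_j+2d\nu_N.
\]
Suppose this is $2$.
If $r=-1$, then $I$ and the support of $\nu$ cover $[N]$,
and $N\ge4$ forces $p=0$.
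If $r\ge0$, the monomial is $t$, or $x_i^a$ with $i<N$,
or $x_ix_j\theta_i\theta_j$.
Since $\mu^2(v,v)=0$, we obtain
\[
\sum_k\mu_0^k(v,\dots,v)=W_0\cdot1,\qquad
W_0=\sum_{i<N}c_ix_i^a+c_0t.
\]

Inserting $v$ into $\mu_0$ in all possible ways therefore gives
a differential $D$ of degree one and a product $*$ on $S\otimes E$,
satisfying the Leibniz rule.
Differentiating the last equation gives $D\theta_i=\partial_iW_0\cdot1$.
The ordered products
$\theta_{i_1}*(\theta_{i_2}*(\cdots*\theta_{i_k}))$
form an $S$-basis, since they do so modulo $\fm$.
In this basis, $D$ is up to signs
the Koszul differential of $\partial_1W_0,\dots,\partial_NW_0$.
The first $N-1$ of these form a regular sequence,
because together with $x_N$ they vanish only at the origin.
So the Koszul homology is concentrated in degrees $0$ and $1$, and
\begin{align}\label{eq:koszul}
\text{every even $D$-cocycle lies in }S\cdot1+\operatorname{Im}D.
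\end{align}
(Koszul exactness plays a similar role in \cite{Se11,Ef}.)

We now construct $b=v+b_1+b_2+\cdots$ and $W=W_0+W_1+\cdots$,
with $b_j$ of degree $1+2dj$ and $W_j$ of degree $2+2dj$.
Suppose that $b'=v+b_1+\cdots+b_{j-1}$ satisfies
\[
F(b')=(W_0+\cdots+W_{j-1})\cdot1+\eta+(\text{terms of higher degree}),
\]
with $\eta$ of degree $2+2dj$.
The $A_\infty$-relation $\sum\mu(b',\dots,b',F(b'),b',\dots,b')=0$
and strict unitality give $D\eta=0$.
By \eqref{eq:koszul}, $\eta=W_j\cdot1-Db_j$
with $W_j$ and $b_j$ invariant and homogeneous, and $b_j$ odd.
Then $b'+b_j$ satisfies the next equation.
The sums converge $\fm$-adically.
The invariant monomials of order at most one in $x$
are $1$, $e_{[N]}$ and the $x_i\theta_i$,
whose degrees are less than $1+2d$,
so $b_j\in\fm^2\otimes E$.

On the $x_N$-axis, $D$ vanishes since all $\partial_iW_0$ do.
So $W_1\cdot1$ agrees there with the part of $F(x_N\theta_N)$ of degree $2+2d$,
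and the coefficient of $x_N^a$ in $W$ is $c_N$.
Every monomial of $W$ has degree $2$ modulo $2d$,
so it is a product of $k$ generators of $\fn$ with $k\equiv1\bmod d$.
This gives the stated congruence.
\end{proof}

The next lemma is an instance of finite determinacy, as in \cite{Se11,Ef}.
It is the one place where $d\ge n$ is needed in full.

\begin{lemma}\label{lm:normal}
If $c_0\ne0$, then an equivariant automorphism of $S$
takes $W$ to $\lambda(w-t)$ for some $\lambda\in\bfk^\times$.
\end{lemma}

\begin{proof}
Since $\bfk$ is algebraically closed and $a\ne N$,
rescaling the variables gives $W/\lambda\equiv f=w-t$ modulo $\fn^{d+1}$
for some $\lambda$.
Replace $W$ by $W/\lambda$,
and suppose that $W\equiv f$ modulo $\fn^p$ with $p\ge n+1$.
The invariant vector fields
\[
u\,x_i\partial_i\quad(u\in\fn^{p-1}),\qquad
u\,(x_2\cdots x_N)^{a-1}\partial_1\quad(u\in\fn^{p-n-1})
\]
send $\fn^r$ into $\fn^{r+p-1}$ for all $r$.
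They send $f$ to
\[
u\,(ax_i^a-t),\qquad u\,(at^{a-1}-x_2^a\cdots x_N^a).
\]
These elements span $\fn^p/\fn^{p+1}$.
Indeed, modulo those of the first kind,
every product of $p$ generators is a non-zero multiple of $t^p$,
and one such product is of the second kind since $t^{a-1}\in\fn^{n+2}$.
So a sum $\Xi$ of these vector fields satisfies
$\Xi f\equiv f-W$, and hence $e^\Xi W\equiv f$, modulo $\fn^{p+1}$.
Starting from $p=d+1$, the composition of these automorphisms converges.
\end{proof}

In either case, $W$ has an isolated critical point.
If $c_0\ne0$, this follows from the lemma,
since a critical point of $w-t$ satisfies
\begin{align}\label{eq:critical}
ax_1^a=\cdots=ax_N^a=t,\qquad\text{and hence}\qquad t^N=a^Nt^a.
\end{align}
If $c_0=0$, then the lowest order part of $W$ is $\sum_ic_ix_i^a$,
since $N(d+1)>a$.
The Jacobian ring $\Jac W$ then has associated graded ring
$\bfk[x]/(x_1^{a-1},\dots,x_N^{a-1})$, so that
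\begin{align}\label{eq:socle}
t^{a-2}\ne0\ \text{ in }\Jac W\qquad\text{if }c_0=0.
\end{align}

\section{Equivalences from localized mirror functors}

Write $W=\sum_ix_iw_i$ with $\Gamma$-homogeneous $w_i\in\fm^2$.
The stabilization of the residue field is the matrix factorization
\[
K=\Bigl(S\otimes E,\ v\wedge{}+\sum_iw_i\,\partial/\partial\theta_i\Bigr),
\]
and $\tr$ induces a map $K\to\bfk=S/\fm$.
Dyckerhoff \cite{Dy} proves the following for isolated singularities.
\begin{itemize}
\item
The map $\hom(Y,K)\to\hom_S(Y,\bfk)$ is a quasi-isomorphism
for every matrix factorization $Y$ of $W$.
\item
The object $K$ split-generates the category of matrix factorizations,
which is smooth and proper.
\item
The action of $S$ identifies its Hochschild cohomology ring with $\Jac W$.
\end{itemize}
By averaging over $G$, the twists of $K$ by characters split-generate $\mf_G(S,W)$,
this category is smooth and proper,
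and its Hochschild cohomology contains $(\Jac W)^G$ as a subring.

We use the localized mirror functor of Cho--Hong--Lau \cite{CHL},
which is the Yoneda functor of $b$.
Since $F(b)=W\cdot1$, the $A_\infty$-relations say that
\[
P=\Bigl(S\otimes E,\ p\mapsto\sum\mu(p,b,\dots,b)\Bigr)
\]
is a matrix factorization of $\pm W$, and that the maps
$(e_k,\dots,e_1)\mapsto\sum\mu(e_k,\dots,e_1,\,\cdot\,,b,\dots,b)$
form, up to the usual signs, a $\Gamma$-graded $A_\infty$-morphism
$\Phi\colon E\to\End(P)$.
We absorb the first sign into $W$.

\begin{proposition}\label{pr:functor}
One has $P\cong K$, and $\Phi$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
The differential of $P$ vanishes modulo $\fm$,
so the complex $\hom_S(P,\bfk)=E^\vee$ has zero differential.
Hence $\tr\in E^\vee$ lifts to a closed invariant even morphism $\psi\colon P\to K$.
Up to sign, the linear parts of both differentials are multiplication by $v$.
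So the reduction $\bar\psi\colon E\to E$ modulo $\fm$
commutes up to sign with multiplication by each $\theta_i$,
and its kernel is an ideal.
Every non-zero ideal of an exterior algebra contains $e_{[N]}$,
whereas $\tr\bar\psi(e_{[N]})=1$.
Thus $\bar\psi$ is invertible, and so is $\psi$.
It follows that $\tr$ induces an isomorphism $H^*\End(P)\to E^\vee$.
Its composition with $\Phi$ is $e\mapsto\pm\tr(e\,\cdot\,)$,
an isomorphism by Poincar\'e duality.
\end{proof}

Hence $\cB$ is quasi-equivalent to the full subcategory of $\mf_G(S,W)$
on the twists of $K$.
In particular, it is smooth and proper.
We apply automatic generation in the form given by Sanda \cite[Theorem 1.1]{Sa};
a similar result is due independently to Ganatra \cite{Ga}.
For a smooth and proper subcategory $\cB$, there is an idempotent $e\in\QH^*(X)$
such that $\cB$ split-generates the summand of $\cF(X)$ belonging to $e$,
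and the closed-open map is a ring isomorphism $e\QH^*(X)\cong\HH^*(\cB)$.

Since $c_1(X)$ is negative, quantum corrections raise the cohomological degree.
As $H^1(X)=0$, the subspace $H^{\ge2}(X)$ is an ideal of codimension one in $\QH^*(X)$
whose $(n+1)$-st power is zero.
The only non-zero idempotent is therefore $1$, and
\[
\cF(X)\simeq\mf_G(S,W),\qquad(\Jac W)^G\subset\QH^*(X).
\]
The nilpotent element $t\in(\Jac W)^G$ then satisfies $t^{n+1}=0$.
Since $a-2\ge n+1$, \eqref{eq:socle} shows that $c_0\ne0$.
(Detecting such a coefficient by Hochschild cohomology
is an idea of Lekili and Ueda \cite{LU22}.)

By Lemma~\ref{lm:normal}, we may now take $W=\lambda(w-t)$.
At a critical point, \eqref{eq:critical} gives $w-t=(N/a-1)t$,
so the origin is the only singular point of the zero locus of $w-t$.
An idempotent-complete category of matrix factorizations is unchanged
by formal completion along this singular locus \cite{Or,Dy}.
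Hence $\mf_G(S,W)\simeq\mf_G(\bA^N,\lambda(w-t))$,
which completes the proof of Theorem~\ref{th:main}.

\begin{thebibliography}{AFOOO}

\bibitem[AFOOO]{AFOOO}
M.~Abouzaid, K.~Fukaya, Y.-G.~Oh, H.~Ohta, and K.~Ono,
\emph{Quantum cohomology and split generation in Lagrangian Floer theory},
arXiv:2606.12257.

\bibitem[CHL]{CHL}
C.-H.~Cho, H.~Hong, and S.-C.~Lau,
\emph{Localized mirror functor for Lagrangian immersions,
and homological mirror symmetry for $\mathbb{P}^1_{a,b,c}$},
J. Differential Geom. \textbf{106} (2017), 45--126.

\bibitem[Dy]{Dy}
T.~Dyckerhoff,
\emph{Compact generators in categories of matrix factorizations},
Duke Math. J. \textbf{159} (2011), 223--274.

\bibitem[Ef]{Ef}
A.~I.~Efimov,
\emph{Homological mirror symmetry for curves of higher genus},
Adv. Math. \textbf{230} (2012), 493--530.

\bibitem[Ga]{Ga}
S.~Ganatra,
\emph{Automatically generating Fukaya categories and computing quantum cohomology},
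arXiv:1605.07702.

\bibitem[KS]{KS}
M.~Khovanov and P.~Seidel,
\emph{Quivers, Floer cohomology, and braid group actions},
J. Amer. Math. Soc. \textbf{15} (2002), 203--271.

\bibitem[LU22]{LU22}
Y.~Lekili and K.~Ueda,
\emph{Homological mirror symmetry for Milnor fibers
via moduli of $A_\infty$-structures},
J. Topol. \textbf{15} (2022), 1058--1106.

\bibitem[LU24]{LU24}
Y.~Lekili and K.~Ueda,
\emph{Rabinowitz Fukaya categories as cluster categories},
arXiv:2406.15915.

\bibitem[NU]{NU}
Y.~Nohara and K.~Ueda,
\emph{Homological mirror symmetry for the quintic $3$-fold},
Geom. Topol. \textbf{16} (2012), 1967--2001.

\bibitem[Or]{Or}
D.~Orlov,
\emph{Formal completions and idempotent completions
of triangulated categories of singularities},
Adv. Math. \textbf{226} (2011), 206--217.

\bibitem[Sa]{Sa}
F.~Sanda,
\emph{Computation of quantum cohomology from Fukaya categories},
arXiv:1712.03924.

\bibitem[Se08]{Se08}
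P.~Seidel,
\emph{Fukaya categories and Picard--Lefschetz theory},
European Mathematical Society, Z\"urich, 2008.

\bibitem[Se11]{Se11}
P.~Seidel,
\emph{Homological mirror symmetry for the genus two curve},
J. Algebraic Geom. \textbf{20} (2011), 727--769.

\bibitem[Sh11]{Sh11}
N.~Sheridan,
\emph{On the homological mirror symmetry conjecture for pairs of pants},
J. Differential Geom. \textbf{89} (2011), 271--367.

\bibitem[Sh15]{Sh15}
N.~Sheridan,
\emph{Homological mirror symmetry for Calabi--Yau hypersurfaces in projective space},
Invent. Math. \textbf{199} (2015), 1--186.

\bibitem[Sh16]{Sh16}
N.~Sheridan,
\emph{On the Fukaya category of a Fano hypersurface in projective space},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{124} (2016), 165--317.

\bibitem[Ue]{Ue}
K.~Ueda,
\emph{On the Fukaya categories of projective hypersurfaces of general type},
arXiv:2505.00910.

\end{thebibliography}

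\end{document}
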